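\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
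\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the chain splittings of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected projective scheme over an algebraically closed field of positive characteristic. Suppose that every power $X^n$ has a Frobenius splitting compatible with the diagonals $x_i=x_{i+1}$, as happens for flag varieties. We prove that $X$ is then a smooth Fano variety, that every effective divisor on $X$ is base point free, and that every contraction of $X$ is a smooth morphism. We also prove that $X$ need not be homogeneous: a smooth complete intersection whose dimension is large compared to its codimension has such splittings exactly when it is cut out by quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $G/B$ be the flag variety of a simply-connected semisimple group in characteristic $p>0$. Its $B$-canonical splitting is very rigid: Hague \cite{Hag} proved that the only irreducible subvarieties compatible with it are the Richardson varieties. This splitting is also the first term of an infinite sequence. Inamdar and Mehta \cite{IM} and Bezrukavnikov \cite{Bez} (cf.\ also \cite{BK}, \S1.5 and \S2.3) split every power $(G/B)^n$ compatibly with the diagonals $x_1=x_2,\ \dots,\ x_{n-1}=x_n$, and deduced that the homogeneous coordinate rings of flag varieties are Koszul. We call a variety with such splittings \emph{chain split}. The deduction works for every chain split variety, but as far as we know the varieties $G/P$ have been the only examples. One would like to know how much of the geometry of $G/P$ is forced by these splittings, and whether they characterize it.

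We prove two results, both valid for all $p$ (Theorem \ref{th:main}). The first is that a chain split variety has the Mori theory of a flag variety. It is smooth and Fano; its nef, effective and globally generated line bundles coincide; and each of its contractions is a smooth morphism with chain split base and fibers. For instance, the only chain split Schubert varieties in $G/B$ are the varieties $P/B$. The second result is that flag varieties are nevertheless not the only examples: every smooth complete intersection of $c$ quadrics of dimension at least $4c^3+2c^2$ is chain split. For $c\ge2$ these varieties have finite automorphism groups. We do not obtain a full classification, which remains open already in Picard number one.

The proofs are organized as follows. In Theorem \ref{th:rep} we assemble the splittings of all the powers of $X$ into one object, a homomorphism of $\cO_X$-algebras $F_*\cO_X\to U\otimes\cO_X$, where $U$ is a nonzero associative algebra. Since $U$ does not vary from point to point, ideal membership can be transported along the fibers of a morphism, and this leads to the first result (Theorems \ref{th:contraction} and \ref{th:divisors}). For the second, we build the splitting of $X^n$ from that of $X^{n-1}$. The obstruction vanishes if the coordinate ring is Koszul and $F_*\cO_X$ is a sum of line bundles and a sufficiently negative bundle (Theorem \ref{th:criterion}). We verify this for intersections of quadrics by a degeneration.

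The closest earlier work concerns $n=2$. Payne \cite{Pa} gave a criterion for the diagonal of a toric variety to be compatibly split, which was extended in \cite{AIS} to other torus actions. It is met by the blow-up of $\PP^2$ at a point, which by our first result is not chain split; so the passage from the diagonal to all the semidiagonals asserted in \cite{Pa} does not hold in general. The smoothness of contractions parallels the theorems of \cite{DPS} and \cite{KW} on varieties with nef tangent bundle. The algebra $U$ is a version of the Clifford algebra of a finite morphism \cite{KrL}, and the induction in Theorem \ref{th:criterion} is akin to the Poincar\'e--Birkhoff--Witt theorem for Koszul algebras \cite{BG}. Other borrowed arguments are credited where they occur.

\section{Chain splitting facts}

\subsection{Review of diagonal splittings}
\quad

Our reference for Frobenius splitting is \cite{BK}. Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $X$ is a nonempty connected projective $k$-scheme. Points are closed points, and $q=p^e$ with $e\geq1$.

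Let $F$ be the absolute Frobenius morphism. We regard $\cA_e:=F^e_*\cO_X$ as a sheaf of $\cO_X$-algebras and put $\cA:=\cA_1$. The fiber $\cA_e(x)$ at a point $x$ is the ring $\cO_{X,x}/\fm_x^{[q]}$, where $\fa^{[q]}$ denotes the ideal generated by the $q$th powers of the elements of an ideal $\fa$. A \textbf{splitting} of $X$ is an $\cO_X$-linear map $\varphi:\cA\to\cO_X$ with $\varphi(1)=1$. It is \textbf{compatible} with the closed subscheme defined by an ideal $\cI$ if $\varphi(F_*\cI)\subseteq\cI$.

\begin{definition}
For $1\le i<n$ let $\Delta_i\subseteq X^n$ be the closed subscheme $x_i=x_{i+1}$, which we identify with $X^{n-1}$. We call $X$ \textbf{chain split} if, for every $n\ge1$, there is a splitting of $X^n$ compatible with $\Delta_1,\dots,\Delta_{n-1}$.
\end{definition}

Since $k$ is perfect, $F_*\cO_{X^n}=\cA^{\boxtimes n}$. For a map $\varphi:\cA^{\boxtimes n}\to\cO_{X^n}$ we write $\varphi(a_1,\dots,a_n)$ for $\varphi(a_1\boxtimes\dots\boxtimes a_n)$. Compatibility with $\Delta_i$ means that the restriction of $\varphi$ to $\Delta_i$ factors through the multiplication $\cA\otimes_{\cO_X}\cA\to\cA$ of the factors $i$ and $i+1$.

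The following facts will be used.
\begin{enumerate}[(i)]
\item A split scheme is reduced (\cite{BK}, \S1.2).
\item If $X$ is smooth, then $\cA_e$ is locally free and $\cA^\vee\cong F_*\omega_X^{1-p}$ (\cite{BK}, \S1.1 and \S1.3).
\item If $X$ is smooth and split and $\cL$ is ample, then $H^i(X,\omega_X\otimes\cL)=0$ for $i>0$ (\cite{BK}, \S1.2).
\item If $X$ is a chain split variety and $\cL$ is ample, then $\bigoplus_{j\geq0} H^0(X,\cL^j)$ is a Koszul algebra. In particular it is defined by quadrics (\cite{BK}, \S1.5).
\end{enumerate}

\begin{definition}
A \textbf{representation} of $\cA_e$ is a pair $(U,\iota)$, where $U$ is a nonzero associative $k$-algebra with $1$, possibly of infinite dimension, and $\iota:\cA_e\to U\otimes_k\cO_X$ is a homomorphism of $\cO_X$-algebras. We write $\iota_x:\cA_e(x)\to U$ for its fiber at $x$.
\end{definition}

\begin{theorem}\label{th:rep}
$X$ is chain split if and only if $\cA$ has a representation. In that case every $\cA_e$ has a representation.
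\end{theorem}

\begin{proof}
Given a representation $(U,\iota)$ of $\cA$, choose a linear form $t$ on $U$ with $t(1)=1$ and set
$$\varphi_n(a_1,\dots,a_n):=(t\otimes\mathrm{id})\big(\mathrm{pr}_1^*\iota(a_1)\cdots\mathrm{pr}_n^*\iota(a_n)\big).$$
This is a splitting of $X^n$. It is compatible with each $\Delta_i$ because $\iota$ is multiplicative.

Conversely, let $X$ be chain split. Then $X$ is reduced and $H^0(X,\cO_X)=k$. Put $V:=\Hom(\cA,\cO_X)$ and let $j:\cA\to V^*\otimes\cO_X$ be the canonical map, so that $j_x(a)$ is the form $\varphi\mapsto\varphi(a)(x)$. The element $\tau:=j_x(1)$ does not depend on $x$. As $X$ is reduced, the images of the $j_x$ span $V^*$. Let $T$ be the graded quotient of the tensor algebra of $V^*$ by the relations
$$j_x(ab)\otimes j_x(b')=j_x(a)\otimes j_x(bb')\qquad\big(x\in X;\ a,b,b'\in\cA(x)\big).$$
Taking $a=b'=1$ shows that $\tau$ is central in $T$.

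By the K\"unneth formula, a splitting $\varphi$ of $X^n$ is an element of $V^{\otimes n}$, that is, a linear form on $(V^*)^{\otimes n}$. Its value on $j_{x_1}(a_1)\otimes\dots\otimes j_{x_n}(a_n)$ is the value of $\varphi(a_1,\dots,a_n)$ at $(x_1,\dots,x_n)$. If $\varphi$ is compatible with all the $\Delta_i$, it therefore descends to $T_n$, where it takes the value $1$ on $\tau^n$. So $\tau$ is not nilpotent. Comparing homogeneous components, we see that $1-\tau$ is not a unit, and hence $U:=T/(1-\tau)$ is nonzero. The map $\iota:\cA\to U\otimes\cO_X$ induced by $j$ is an algebra homomorphism on each fiber (take $b'=1$), and thus is one globally since $X$ is reduced.

Finally, applying $F_*^{e-1}$ to $\iota$ gives a homomorphism of $\cO_X$-algebras $\cA_e\to U'\otimes_k\cA_{e-1}$, where $U'$ is $U$ with the action of $k$ twisted by $F^{e-1}$. Composing with a representation $(U'',\iota'')$ of $\cA_{e-1}$, we get a representation of $\cA_e$ with algebra $U'\otimes_kU''$.
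\end{proof}

\begin{remark}\label{rem:flag}
On $G/B$ the bundle $F_*\cL((p-1)\rho)$ is trivial, with the Steinberg module $\mathrm{St}$ as its space of sections \cite{An,Hab}. The action of $\cA$ on this bundle is a representation with $U=\End(\mathrm{St})$. This recovers the chain splittings of $G/B$.
\end{remark}

\subsection{Three lemmas on chain split varieties}
\quad

In the rest of this section $X$ is chain split. The first lemma is a criterion of Kunz type. Its proof adapts an argument from \cite{KL} and \cite{AHIY} to modules that are not finitely generated.

\begin{lemma}\label{lem:smooth}
$X$ is smooth. Moreover, let $(U,\iota)$ be a representation of $\cA_e$, let $x\in X$, and let $\fa$ be an ideal of $\cA_e(x)$. Then for every $a\in\cA_e(x)$,
\begin{equation}\label{eq:member}
a\in\fa\quad\Longleftrightarrow\quad\iota_x(a)\in\iota_x(\fa)\,U .
\end{equation}
\end{lemma}

\begin{proof}
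Let $(R,\fm)$ be the local ring of $X$ at $x$, and let $(S,\fn)$ be the stalk of $\cA_e$ at $x$. Then $S$ is a finite $R$-algebra, abstractly isomorphic to $R$, and $\fm S\subseteq\fn^q$. Left multiplication through $\iota$ makes $N:=U\otimes_kR$ an $S$-module which is free over $R$. We have $N/\fn N\ne0$, because $\fn$ acts nilpotently on $N/\fm N=U$.

Let $K$ be the Koszul complex over $S$ on a minimal set of $r$ generators of $\fn$. For large $\ell$ the subcomplex with terms $\fn^{\ell-i}K_i$ is exact (\cite{Se}, Chapter IV, A). So $K$ maps quasi-isomorphically onto a complex $\overline K$ killed by $\fn^\ell$. The integer $\ell$ depends only on the abstract ring $S$, and hence not on $e$. To prove smoothness we may therefore assume that $q\ge\ell$, so that $\fm$ kills $\overline K$.

Let $L$ be the minimal free resolution of $k$ over $R$, with ranks $\beta_i$. Then $K\otimes_RL$ is quasi-isomorphic to $\overline K\otimes_RL=\bigoplus_i\overline K[i]^{\beta_i}$. Thus $K\otimes_RL$ and $\bigoplus_iK[i]^{\beta_i}$ are quasi-isomorphic complexes of free $S$-modules in nonnegative homological degrees, and so they are homotopy equivalent. Tensor both with $N$ over $S$. Since $N$ is free over $R$, the first becomes quasi-isomorphic to $K\otimes_S N/\fm N$, which has no homology in degrees $i>r$. The $i$th homology of the second has $(N/\fn N)^{\beta_i}$ as a summand. Hence $\beta_i=0$ for $i>r$, and $R$ is regular.

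Now let $e$ be arbitrary. The ring $S$ is regular and free over $R$, so $N$ has a resolution of finite length by free $S$-modules, and this resolution is split exact over $R$. Its reduction modulo $\fm$ is a resolution of finite length of $U$ by free modules over $S/\fm S=\cA_e(x)$. This ring is an Artinian complete intersection, so free modules over it are injective. Hence $U$ is projective, and therefore free, as a left $\cA_e(x)$-module. If $\iota_x(a)$ lies in the right ideal $\iota_x(\fa)U$, then $a$ kills $U/\iota_x(\fa)U$. This is a free module of positive rank over $\cA_e(x)/\fa$, so $a\in\fa$. The other implication is trivial.
\end{proof}

The next lemma uses the link, studied in \cite{CP}, between the positivity of $\cA_e^\vee$ and that of $-K_X$.

\begin{lemma}\label{lem:fano}
Each $\cA_e^\vee$ is globally generated, and $X$ is Fano. If $\cL$ is a nef line bundle, then $H^i(X,\cL)=0$ for $i>0$.
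\end{lemma}

\begin{proof}
By \eqref{eq:member} with $\fa=0$, every $\iota_x$ is injective. So the maps $\cA_e\to\cO_X$ obtained from linear forms on $U$ generate $\cA_e^\vee$. For $e=1$ this says, by fact (ii), that $H^0(X,\omega_X^{1-p})$ surjects onto $\omega_X^{1-p}\otimes\cO_X/\fm_x^{[p]}$ for every $x$. Since $\fm_x^{[p]}\subseteq\fm_x^2$, the sections of $\omega_X^{1-p}$ define a morphism with injective differential. This morphism is finite, so $-K_X$ is ample. The last assertion follows from fact (iii) applied to $\omega_X^{-1}\otimes\cL$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $\cL$ be a line bundle such that $H^0(X,\cL^q)\neq0$ for some $q$. Then $H^0(X,\cL)\ne0$, and the base ideal of $\cL$ is $\cO_X(-E)$ for a divisor $E\ge0$. For every $q$, the base ideal of $\cL^q$ is $\cO_X(-qE)$.
\end{lemma}

\begin{proof}
Let $\fb$ and $\fb_q$ be the base ideals of $\cL$ and $\cL^q$. A section $s$ of $\cL^q$ is a section of $\cA_e\otimes\cL$, and every $\varphi\in\Hom(\cA_e,\cO_X)$ takes it to a global section of $\cL$. These $\varphi$ generate $\cA_e^\vee$, so the coordinates of $s$ in any local frame lie in $\fb$. This means that $\fb_q\subseteq\fb^{[q]}$. As $\fb^{[q]}\subseteq\fb^q\subseteq\fb_q$, the three ideals are equal. In particular $\fb\neq0$.

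Write $\fb=\fc\cdot\cO_X(-E)$, where the zero locus of $\fc$ has codimension at least $2$. Then $\fc^q=\fc^{[q]}$ for all $q$. Suppose that this locus has a component, of codimension $h$, and localize at its generic point. There the minimal number of generators of $\fc^n$ is eventually a polynomial in $n$ of degree $h-1\geq1$. But the number of generators of $\fc^{[q]}$ is bounded. Hence $\fc=\cO_X$.
\end{proof}

\subsection{Contractions and linear systems}

\begin{definition}
A \textbf{contraction} of $X$ is a morphism $\pi:X\to Y$ to a projective scheme such that $\pi_*\cO_X=\cO_Y$.
\end{definition}

\begin{theorem}\label{th:contraction}
Every contraction $\pi:X\to Y$ is a smooth morphism. Its base $Y$ and all its fibers are chain split.
\end{theorem}

\begin{proof}
Let $(U,\iota)$ be a representation of $\cA_e$. Applying $\pi_*$ gives a representation $\iota^Y:F^e_*\cO_Y\to U\otimes\cO_Y$. So $Y$ is chain split, and hence smooth.

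Fix $y\in Y$. Let $X_y$ be the scheme-theoretic fiber, which is connected, and let $\fm_y$ be the maximal ideal of $\cO_{Y,y}$. For $b\in\fm_y$ put $\bar b:=\iota^Y_y(b)\in U$. We also regard $b$ as a section of $\cA_e$ near $X_y$. Then $\iota(b)$ is the pullback of $\iota^Y(b)$, so
\begin{equation}\label{eq:constant}
\iota(b)|_{X_y}=\bar b\otimes1 .
\end{equation}

First take $e=1$. Let $C\subseteq U$ be the centralizer of all the elements $\bar b$. By \eqref{eq:constant} and the commutativity of $\cA$, the restriction of $\iota$ to $X_y$ takes values in $C\otimes\cO_{X_y}$. The $\bar b$ are central in $C$. They generate a proper ideal $J$ of $C$: for $x\in X_y$ we have $J\subseteq\iota_x(\fm_x)U$, and this does not contain $1$ by \eqref{eq:member}. The resulting homomorphism $\cA\to(C/J)\otimes\cO_{X_y}$ kills $F_*(\fm_y\cO_X)$, so it induces a representation of $F_*\cO_{X_y}$. Thus $X_y$ is chain split by Theorem \ref{th:rep}, and smooth by Lemma \ref{lem:smooth}.

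Let $h$ be the codimension of $X_y$ in $X$. As $X$, $Y$ and $X_y$ are smooth, it remains to show that $h\geq\dim Y$. Pick $x\in X_y$ and $b_1,\dots,b_h\in\fm_y$ generating $\fm_y\cO_{X,x}$. Let $b\in\fm_y$, and let $e$ be arbitrary. Applying $\iota_x$ and using \eqref{eq:constant}, we get $\bar b\in\sum_i\bar b_iU$. Applying \eqref{eq:constant} and \eqref{eq:member} at any other point $x'\in X_y$, we conclude that
$$b\in(b_1,\dots,b_h)\cO_{X,x'}+\fm_{x'}^{[q]} .$$
This holds for all $q$, so by Krull's intersection theorem the $b_i$ generate $\fm_y\cO_{X,x'}$. Hence they cut out $X_y$ in a neighborhood of $X_y$. Since $\pi$ is proper and surjective, $y$ is an isolated common zero of the $b_i$ on $Y$. Therefore $\dim Y\le h$.
\end{proof}

We will use two results on curves, both valid in every characteristic. Let $Z$ be a smooth projective variety.
\begin{enumerate}[(a)]
\item (Miyaoka--Mori; \cite{Ko}, II.5.8.) Let $H$ be an ample divisor and let $C\subseteq Z$ be a smooth irreducible curve with $K_Z\cdot C<0$. Through each point of $C$ passes a rational curve $\Gamma$ with $H\cdot\Gamma\le2\dim Z\cdot(H\cdot C)/(-K_Z\cdot C)$.
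\item (Campana, Koll\'ar--Miyaoka--Mori; \cite{Ko}, IV.4.16.) Given a proper family of connected curves covering $Z$, call two points equivalent if a chain of members of the family joins them. Then there are a dense open set $Z^\circ$ and a proper morphism $Z^\circ\to S$ whose fibers are equivalence classes.
\end{enumerate}

\begin{theorem}\label{th:divisors}
A line bundle on $X$ is nef if and only if it has a nonzero section, if and only if it is globally generated.
\end{theorem}

\begin{proof}
We first show that every big line bundle $\cL$ is ample. By Lemma \ref{lem:base}, $\cL=\cM(E)$ with $\cM$ globally generated and $H^0(X,\cM^q)=H^0(X,\cL^q)$ for all $q$. So the contraction defined by $\cM$ is birational. It is smooth by Theorem \ref{th:contraction}, hence an isomorphism, and $\cM$ is ample. Then $\cM^q(E)$ is globally generated for large $q$, so the fixed divisor $qE$ of $\cL^q$ is at most $(q-1)E$. Thus $E=0$ and $\cL$ is ample. It follows that every effective divisor is nef.

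Next we show, by induction on $d:=\dim X$, that $\cO_X(D)$ is globally generated for every prime divisor $D$. If $D$ is ample this follows from Lemma \ref{lem:base}. Otherwise $D$ is nef and not big, so $D^d=0$. Put $m:=2d^2$ and $H:=mD-K_X$, which is ample. Since $\binom dj\le d\binom{d-1}j$ for $j<d$, the binomial expansion gives
$$H^d\le d\,(-K_X\cdot H^{d-1}).$$
Apply (a) to the smooth curves cut out by members of a very ample multiple of $H$. We obtain rational curves $\Gamma$ with $H\cdot\Gamma\le m$ through a dense set of points. As $-K_X\cdot\Gamma>0$, they satisfy $D\cdot\Gamma=0$. Their degrees are bounded, so by taking a closure in the Hilbert scheme we get a proper irreducible family of connected curves of $D$-degree zero covering $X$. Because $D$ is nef, each component of each member has $D$-degree zero. So each member either lies in $D$ or is disjoint from it.

Let $\rho:X^\circ\to S$ be given by (b); we may assume that $S$ is affine. The fibers of $\rho$ are connected of positive dimension, and each one either lies in $D$ or is disjoint from it. Let $g_1,\dots,g_r$ be the pullbacks of generators of $\cO(S)$, and let $\Pi$ be the least effective divisor on $X$ with $\mathrm{div}(g_i)+\Pi\ge0$ for all $i$. The sections $1,g_1,\dots,g_r$ of $\cO_X(\Pi)$ do not vanish on a common divisor. By Lemma \ref{lem:base}, $\cO_X(\Pi)$ is globally generated; let $\pi:X\to Y$ be the contraction it defines.

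Since $\Pi$ misses $X^\circ$, the fibers of $\rho$ are contracted by $\pi$. Hence $\dim Y<d$. Let $\Phi$ be the fiber of $\pi$ through a point $x\in X^\circ\setminus D$. It is irreducible by Theorem \ref{th:contraction}, and the $g_i$ are constant on it. So it lies in the closed set $\rho^{-1}(\rho(x))$, and in particular misses $D$. Thus $\pi(D)\ne Y$. As $\pi$ is smooth with irreducible fibers, $D=\pi^*D'$ for a prime divisor $D'$ on $Y$. The variety $Y$ is chain split, so the induction hypothesis applies to $D'$.

We have shown that every line bundle with a nonzero section is globally generated, and hence nef. Finally let $\cL$ be nef. By Lemma \ref{lem:fano}, $h^0(X,\cL^n)=\chi(X,\cL^n)$ for $n\ge0$. This polynomial in $n$ equals $1$ at $n=0$, so it is nonzero at some $q$. Lemma \ref{lem:base} now gives $H^0(X,\cL)\neq0$.
\end{proof}

\begin{remark}
The nef cone of a smooth Fano variety is rational polyhedral (\cite{Ko}, III.1). So if $X$ has Picard number greater than one, Theorem \ref{th:divisors} provides a contraction with $0<\dim Y<\dim X$. By Theorem \ref{th:contraction}, every chain split variety is thus built, through smooth fibrations, from chain split varieties of Picard number one.
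\end{remark}

\begin{corollary}
A Schubert variety $X_w\subseteq G/B$ is chain split if and only if $X_w=P/B$ for a parabolic subgroup $P\supseteq B$.
\end{corollary}

\begin{proof}
The variety $P/B$ is the flag variety of a Levi subgroup, so it is chain split by Remark \ref{rem:flag}. Conversely, let $X_w$ be chain split and let $s\le w$ be a simple reflection, with minimal parabolic subgroup $P_s$. The projection $X_w\to G/P_s$ contracts the curve $P_s/B$. By Theorem \ref{th:contraction}, applied to its Stein factorization, all its nonempty fibers have positive dimension. Hence $ws<w$. So $w$ is the longest element of the group generated by the simple reflections below it.
\end{proof}

\section{Chain splittings of intersections of quadrics}

\subsection{A criterion for chain splitting}
\quad

In this subsection $X\subseteq\PP^N$ is a smooth, projectively normal variety such that
\begin{itemize}
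\item[$(*)$] $R:=\bigoplus_{j\ge0}H^0(X,\cO_X(j))$ is Koszul, and $H^i(X,\cO_X(j))=0$ for $i>0$, $j\ge0$.
\end{itemize}
A graded $R$-module has a \textbf{linear resolution} if its $\Tor_i^R(-,k)$ is concentrated in degree $i$ for all $i$. A sheaf $\cH$ is \textbf{$0$-regular} if $H^i(X,\cH(-i))=0$ for all $i>0$.

\begin{definition}
A vector bundle $\cG$ on $X$ is \textbf{linear} if $H^i(X,\cG(j))=0$ for $i>0$, $j\ge0$, and the $R$-module $\Gamma(\cG):=\bigoplus_{j\ge0}H^0(X,\cG(j))$ has a linear resolution. Such a bundle is globally generated, and we write $M(\cG)$ for the kernel of $H^0(X,\cG)\otimes\cO_X\to\cG$.
\end{definition}

The bundle $\cO_X$ is linear, and so is a direct sum of linear bundles. Estimates like the following are used for Koszul cycles in \cite{BCR}.

\begin{lemma}\label{lem:linear}
Let $\cG$ be linear and let $\cH$ be a $0$-regular vector bundle on $X$. Then $\cG(1)$, $M(\cG)(1)$ and $\cH\otimes\cG$ are linear.
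\end{lemma}

\begin{proof}
Put $\Gamma:=\Gamma(\cG)$. Since $R$ is Koszul, the sequence $0\to\Gamma_{\ge1}\to\Gamma\to\Gamma_0\to0$ shows that $\Tor_i^R(\Gamma_{\ge1},k)$ lives in degrees at most $i+1$. It also lives in degrees at least $i+1$. So $\cG(1)$ is linear.

The map $\Gamma_0\otimes R\to\Gamma$ is surjective, and its kernel is $\Gamma(M(\cG))$. Together with $(*)$, this gives $H^i(X,M(\cG)(j))=0$ for $i>0$, $j\ge0$. It also shows that $\Gamma(M(\cG)(1))$ is the first syzygy module of $\Gamma$, shifted by one. So $M(\cG)(1)$ is linear.

Sheafifying the resolution of $\Gamma$ and tensoring with $\cH$, we get an exact sequence
$$\cdots\to\cH(-2)^{\beta_2}\to\cH(-1)^{\beta_1}\to\cH^{\beta_0}\to\cH\otimes\cG\to0 .$$
As $H^{i+j}(X,\cH(-i-j))=0$ for $i>0$, $j\ge0$, the bundle $\cH\otimes\cG$ is $0$-regular. Hence its nonnegative twists have no higher cohomology, and $\Gamma(\cH\otimes\cG)$ has a linear resolution over the homogeneous coordinate ring of $\PP^N$. By \cite{AE}, the regularity of a module over a Koszul quotient of a polynomial ring is at most its regularity over the polynomial ring. So $\cH\otimes\cG$ is linear.
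\end{proof}

\begin{theorem}\label{th:criterion}
Assume $(*)$. Suppose that $\cA=\cO_X\cdot1\oplus\cB$, where $\cB^\vee(-1)$ is the direct sum of a $0$-regular bundle and of line bundles $\cO_X(a)$ with $a\ge0$. Then $X$ is chain split.
\end{theorem}

\begin{proof}
Put $\cE:=\cB^\vee$. By Lemma \ref{lem:linear}, tensoring with $\cE(-1)$ preserves linearity. So $\cE$ is linear, and $\cE\otimes M(\cG)$ is linear whenever $\cG$ is.

Let $\cI_n$ be the ideal of $\Delta_1\cup\dots\cup\Delta_{n-1}$ in $X^n$, with $\cI_1=\cO_X$. We claim that for every linear $\cG$,
\begin{equation}\label{eq:vanish}
H^i\big(X^n,\ \cI_n\otimes(\cE^{\boxtimes(n-1)}\boxtimes\cG)\big)=0\qquad(i>0).
\end{equation}
This is clear for $n=1$. For $n>1$ let $\sigma:X^n\to X^{n-1}$ forget the last factor. Since $\Delta_{n-1}$ is a section of the flat morphism $\sigma$, we have an exact sequence
$$0\to\cI_n\to\sigma^*\cI_{n-1}\to(\sigma^*\cI_{n-1})|_{\Delta_{n-1}}\to0 .$$
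Tensor it with $\cE^{\boxtimes(n-1)}\boxtimes\cG$ and push forward by $\sigma$. The last two terms have no higher direct images. The map between their direct images is the surjection $H^0(X,\cG)\otimes\cO_X\to\cG$ on the last factor of $X^{n-1}$, tensored with $\cI_{n-1}\otimes\cE^{\boxtimes(n-1)}$. So the group in \eqref{eq:vanish} equals
$$H^i\big(X^{n-1},\ \cI_{n-1}\otimes\big(\cE^{\boxtimes(n-2)}\boxtimes(\cE\otimes M(\cG))\big)\big),$$
and the claim follows by induction.

We now construct maps $\varphi_n:\cA^{\boxtimes n}\to\cO_{X^n}$, starting from $\varphi_0=1$ and the projection $\varphi_1:\cA\to\cO_X$ with kernel $\cB$, such that:
\begin{enumerate}[(1)]
\item if $a_l=1$, then $\varphi_n(a_1,\dots,a_n)$ is the pullback of $\varphi_{n-1}(a_1,\dots,\widehat{a_l},\dots,a_n)$ under the projection that forgets $x_l$;
\item $\varphi_n(a_1,\dots,a_n)|_{\Delta_i}=\varphi_{n-1}(a_1,\dots,a_ia_{i+1},\dots,a_n)$ for $1\le i<n$.
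\end{enumerate}
By (1) each $\varphi_n$ is a splitting, and by (2) it is compatible with the $\Delta_i$.

Let $n\geq2$ and suppose that $\varphi_0,\dots,\varphi_{n-1}$ have been found. The sheaf $\cA^{\boxtimes n}$ is a direct sum over the subsets $I\subseteq\{1,\dots,n\}$, where the summand for $I$ has the factor $\cO_X\cdot1$ at the places in $I$ and the factor $\cB$ elsewhere. For $I\neq\emptyset$, define $\varphi_n$ on this summand by deleting the places in $I$ and pulling back $\varphi_{n-|I|}$. Then (1) holds. To check (2) on this summand, pick $l\in I$. If $l\in\{i,i+1\}$, then (2) is the restriction of (1) to $\Delta_i$. Otherwise we use (1) to delete the place $l$ from both sides, and (2) follows from the same property of $\varphi_{n-1}$.

It remains to define $\varphi_n$ on $\cB^{\boxtimes n}$, that is, to choose a section of $\cE^{\boxtimes n}$. Condition (2) prescribes this section on each $\Delta_i$. The prescriptions agree on each $\Delta_i\cap\Delta_j$, by (2) for $\varphi_{n-1}$ and the associativity of $\cA$. At any point of $X^n$, the ideals of the $\Delta_i$ through that point are generated by disjoint subsets of a regular system of parameters. So the prescriptions glue to a section on $\bigcup_i\Delta_i$. This section extends to $X^n$ by \eqref{eq:vanish} with $\cG=\cE$.
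\end{proof}

\subsection{Quadrics}
\quad

Fix $c\ge1$ and put $m:=2c+1$. Let $Q:=k[x_0,\dots,x_N]$ and $\overline Q:=Q/(x_0^p,\dots,x_N^p)$. For quadratic forms $f_1,\dots,f_c$ with product $f$, we have complexes
\begin{equation}\label{eq:complex}
\overline Q_{j-2}^{\,\oplus c}\xrightarrow{\ (f_1,\dots,f_c)\ }\overline Q_j\xrightarrow{\ f^{p-1}\ }\overline Q_{j+2c(p-1)},
\end{equation}
because each $f_a^p$ is zero in $\overline Q$.

\begin{definition}
The tuple $(f_1,\dots,f_c)$ is \textbf{good} if \eqref{eq:complex} is exact for all $j\le cp$.
\end{definition}

The good tuples form an open set, stable under $GL_{N+1}$. We first exhibit one of them, by a computation with Jordan blocks in the manner of \cite{HM}. For a single quadric, $F_*\cO_X$ is described completely in \cite{Ac}.

\begin{lemma}\label{lem:model}
Let $\xi_{a,l},\eta_{a,l}$ $(1\le a\le c,\ 1\le l\le m)$ be $2cm$ distinct variables among the $x_i$. Then the forms $f_a^\circ:=\sum_l\xi_{a,l}\eta_{a,l}$ make up a good tuple.
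\end{lemma}

\begin{proof}
Consider finite-dimensional graded modules over $k[z]/(z^p)$, where $\deg z=2$ and $z$ acts on tensor products by $z\otimes1+1\otimes z$. The tensor product of a free module with any module is free. For $1\le r\le p$ let $J_r$ be the cyclic module of length $r$ generated in degree $1-r$, and put $J_0=0$. For $1\le r<p$ we have
$$J_2\otimes J_r\cong J_{r+1}\oplus J_{r-1}.$$
Indeed, $z^{r+1}$ kills the left side, while $z^r$ does not kill the product of the two generators, as $r\ne0$ in $k$. This product therefore generates a summand $J_{r+1}$. The left side is generated by two elements, so a complement is cyclic, and it has the graded dimension of $J_{r-1}$.

It follows that each $J_r$ is a summand of a tensor power of $J_2$, and that each such power is a direct sum of a free module and of modules $J_r$ with $r<p$, without any shift of degrees. By the Krull--Schmidt theorem, every tensor product of modules $J_r$ has a decomposition of the same kind.

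Let $z$ act on $\Lambda:=k[\xi,\eta]/(\xi^p,\eta^p)$ by $\xi\eta$. Sorting the monomials by $w=\deg_\xi-\deg_\eta$, we see that $\Lambda$ becomes $\bigoplus_{|w|<p}J_{p-|w|}$ when its degrees are lowered by $p-1$. Hence $\Lambda^{\otimes m}$ is the sum of a free module and a module concentrated in degrees at least
$$m(p-1)-(p-2)=2c(p-1)+1>cp .$$
So $\ker z^{p-1}=\operatorname{im}z$ on $\Lambda^{\otimes m}$ in degrees at most $cp$.

Finally, $\overline Q$ is the tensor product of $c$ copies of $\Lambda^{\otimes m}$ and an algebra in the unused variables. Multiplication by $(f_1^\circ\cdots f_c^\circ)^{p-1}$ is the tensor product of the $c$ maps $z^{p-1}$ and the identity. Its kernel is the sum of the kernels of the $c$ maps $(f_a^\circ)^{p-1}$. In degrees at most $cp$ this sum is $\sum_af_a^\circ\,\overline Q$.
\end{proof}

\begin{lemma}\label{lem:good}
If the quadrics $f_1,\dots,f_c$ define a smooth complete intersection $X\subseteq\PP^N$ of dimension $d\ge4c^3+2c^2$, then $(f_1,\dots,f_c)$ is good.
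\end{lemma}

\begin{proof}
Put $s:=cm$, so that $d\geq2cs$. Let $b_a(u,v):=f_a(u+v)-f_a(u)-f_a(v)$, and for $0\ne\lambda\in k^c$ let $b_\lambda:=\sum_a\lambda_ab_a$. By the Jacobian criterion, the radical of $b_\lambda$ contains no nonzero common zero of the $f_a$. So it has dimension at most $c$.

We choose $u_1,\dots,u_s\in k^{N+1}$ such that all the $f_a$ vanish on their span and the $cs$ linear forms $b_a(u_i,-)$ are independent. Suppose that $u_1,\dots,u_r$ have been chosen, with $r<s$, and let $W$ be the span of the corresponding $cr$ forms. The common zeros of $W$ and of the $f_a$ form a cone of dimension at least $d+1-cr$. The vectors $u$ such that $b_\lambda(u,-)\in W$ for some $[\lambda]\in\PP^{c-1}$ form a set of dimension at most $(c-1)+cr+c$. The first number is larger than the second, so we can choose $u_{r+1}$ in the first set and outside the second.

Relabel the $u_i$ as $u_{a,l}$. By independence there are vectors $v_{a,l}$ such that $b_{a'}(u_{a'',l'},v_{a,l})$ is $1$ if $a=a'=a''$ and $l=l'$, and is $0$ otherwise. For $t\in k^*$ we then have
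$$f_{a'}\Big(t^{-1}\sum_{a,l}\xi_{a,l}u_{a,l}+t\sum_{a,l}\eta_{a,l}v_{a,l}\Big)=f_{a'}^\circ+t^2f_{a'}\Big(\sum_{a,l}\eta_{a,l}v_{a,l}\Big).$$
Every linear substitution, invertible or not, takes $(f_1,\dots,f_c)$ into the closure of its $GL_{N+1}$-orbit. Letting $t\to0$, we see that this closure contains the good tuple of Lemma \ref{lem:model}. Since goodness is open and invariant, the result follows.
\end{proof}

\begin{proposition}\label{pr:quadrics}
Let $X\subseteq\PP^N$ be a smooth complete intersection of dimension $d\geq c$ defined by a good tuple $(f_1,\dots,f_c)$. Then $X$ is chain split.
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem \ref{th:criterion}. The ring $R=Q/(f_1,\dots,f_c)$ is Koszul, by Tate's resolution of the residue field \cite{Ta}. We have $\omega_X=\cO_X(c-d-1)$, and $H^i(X,\cO_X(j))=0$ for $0<i<d$ and all $j$. So $(*)$ holds.

The graded $R$-module $A:=\bigoplus_jH^0(X,\cA(j))$ has $A_j=R_{pj}$, with $R$ acting through $p$th powers. Write $A=A'\oplus A''$, where $A'$ is graded free and $A''$ has no nonzero graded free summand. We claim that $A''_j=0$ for $j\le c$.

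Suppose not, and let $g\in Q_{pj}$ represent a nonzero element of $A''$ of least degree $j\le c$. This element is a minimal generator of $A$, so $g\notin(f_1,\dots,f_c,x_0^p,\dots,x_N^p)$. Since the tuple is good, $f^{p-1}g\ne0$ in $\overline Q$. So there is a monomial $h$ such that $(x_0\cdots x_N)^{p-1}$ occurs in $f^{p-1}gh$. Let $\Tr:F_*Q\to Q$ be the $Q$-linear map that sends $(x_0\cdots x_N)^{p-1}$ to $1$ and the other monomials with exponents less than $p$ to $0$. The map $a\mapsto\Tr(f^{p-1}ha)$ preserves the ideal $(f_1,\dots,f_c)$. It thus induces a graded $R$-linear map $A''\to R(-j)$, which sends $g$ to a nonzero constant. This splits off a free summand of $A''$, a contradiction. The claim follows.

In particular $1\in A'$. As $A_0=k$, the module $A'$ is the sum of $R\cdot1$ and a free module generated in positive degrees. Sheafifying, we get $\cA=\cO_X\cdot1\oplus\cB$, where $\cB$ is the direct sum of line bundles $\cO_X(-a)$ with $a\ge1$ and of the bundle $\cA''$ associated to $A''$.

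It remains to see that $\cH:=(\cA'')^\vee(-1)$ is $0$-regular. By Serre duality, $H^i(X,\cH(-i))$ is dual to $H^{d-i}(X,\cA''(c-d+i))$. For $0<i<d$ this vanishes, because $H^{d-i}(X,\cA(j))=H^{d-i}(X,\cO_X(pj))=0$ for all $j$. For $i=d$ it is $A''_c$, which is zero by the claim.
\end{proof}

Putting the two sections together, we obtain the main theorem.

\begin{theorem}\label{th:main}
Let $k$ be an algebraically closed field of any characteristic $p>0$.
\begin{enumerate}[(i)]
\item Every chain split connected projective $k$-scheme is a smooth Fano variety. Its nef line bundles, its line bundles with a nonzero section, and its globally generated line bundles are the same. Each of its contractions is a smooth morphism with chain split base and fibers.
\item Let $X$ be a smooth complete intersection of $c\geq1$ hypersurfaces of degrees at least $2$ in projective space, with $\dim X\ge4c^3+2c^2$. Then $X$ is chain split if and only if all the hypersurfaces are quadrics. In particular, there are chain split varieties of positive dimension with finite automorphism group, and chain splitting does not characterize flag varieties.
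\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) combines Lemmas \ref{lem:smooth} and \ref{lem:fano} with Theorems \ref{th:contraction} and \ref{th:divisors}. In part (ii), necessity is fact (iv) of \S2.1, and sufficiency follows from Lemma \ref{lem:good} and Proposition \ref{pr:quadrics}. For the last assertion take $c\geq2$: a smooth complete intersection of dimension at least $3$, other than a linear space or a quadric, has a finite automorphism group \cite{Ben}.
\end{proof}

\begin{remark}
By Lemma \ref{lem:model}, a general tuple is good as soon as $N+1\ge4c^2+2c$. Thus a general intersection of two quadrics in $\PP^{19}$ is already chain split. We do not know the least dimension of a non-homogeneous example, nor whether the algebra $U$ can be taken finite-dimensional for any such example.
\end{remark}

\end{document}
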